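# UNITARY TENSOR PRODUCTS FOR $q$-POINCARÉ ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For real $q$ the coproduct of a $q$-Poincaré algebra is not a $*$-homomorphism, and Majid's quasi-$*$ structure gives tensor products of unitary representations only up to a cocycle. We show that tensor products of massive unitary representations, on their natural domains, are unitary in the ordinary positive-definite sense. This holds for every $q>0$, $q\ne1$, in both Euclidean and Minkowski signature. The inner product is never equivalent to the product one. Over formal power series there is an invariant inner product which deforms the product one. It is unique up to unitary equivalence and gives the classical Clebsch–Gordan decomposition. Finally, we show that these inner products cannot be chosen compatibly on triple products. The anomaly can therefore be removed for two particles, but reappears for three.

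## 1 Introduction

A Hopf $*$-algebra describes composite quantum systems because tensor products of its unitary representations are unitary. The $q$-Poincaré and $q$-Euclidean algebras [2, 7] are $*$-algebras for real $q$, and have well-studied Hilbert space representations [5, 8, 9]. Their coproduct $\Delta$, however, differs from its conjugate $\bar\Delta=(*\otimes*)\circ\Delta\circ*$. The total momentum of two particles is then not symmetric for the product inner product.

Majid [1, Corollary 2.7] identified the structure that survives. These algebras, and more general bosonisations, are *quasi-$*$ Hopf algebras*:
$$\bar\Delta=\mathcal R^{-1}(\tau\circ\Delta)\mathcal R ,$$
where $\tau$ is the flip and $\mathcal R$ is the quasitriangular structure of the homogeneous part. Finding no general way to put an invariant form on a tensor product, he replaced unitary representations by mutually adjoint *pairs* of representations [1, Section 4]. These have a tensor product, but no positivity.

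Later work gave this structure a categorical setting [4] and extended it to the $q$-conformal algebra [3]. The incompatibility of the standard deformation with inhomogeneous groups is discussed at the Poisson level in [10]. The closest positive result known to us is due to Fiore [6]. For a one-dimensional model he built a two-particle Hilbert space out of those eigenvectors of the total momentum which are normalisable. We know of no earlier invariant inner product on tensor products for the $q$-Poincaré algebras themselves.

Our first main result, Theorem 2.2, provides one. It holds at a fixed real $q$, for any inhomogeneous quantum group with a central mass element. A recursion produces an element $F$ that conjugates $\Delta$ to a $*$-homomorphism, and a weighted form of $F^*F$ is then a positive-definite invariant inner product. The use of triangularity goes back to [6], and the recursion is of the kind used for dynamical twists in [11]. Theorem 2.4 shows that no invariant inner product is equivalent to the product one, since for the product norm the total mass has a whole circle in its spectrum.

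In Section 3 we work over formal power series and ask for the correct classical limit. Theorem 3.3 says that, once a mass is inverted, the quasi-$*$ relation can be strengthened to
$$\bar\Delta=\Omega\,\Delta\,\Omega^{-1},\qquad \Omega^*=\Omega=1+O(h),$$
with no flip. Thus $\Omega$ is a metric operator in the sense of quasi-Hermitian quantum mechanics [15]. The proof combines Drinfeld's cohomological method [12] with the position operator of a massive particle, cf. [14].

One would most like these inner products to make the representations into a unitary monoidal category. Our last main result, Theorem 4.1, is that this is impossible, already at first order in $h$ and for three copies of one massive representation. In Section 5 we observe that it becomes possible on passing to the conformal algebra, and we list what remains open.

### Preliminaries

A module over a $*$-algebra is *unitary* if it has a positive-definite inner product which is *invariant*, meaning $\langle av,w\rangle=\langle v,a^*w\rangle$. On tensor powers, $*$ acts on each factor.

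The inhomogeneous quantum groups of [2] and [1, Section 3] have the following form. A Hopf $*$-algebra $H$ acts on a graded $*$-braided group $B=\bigoplus_{k\ge0}B_k$, generated by momenta $p^i\in B_1$. The cross product $A'=B\rtimes H$ is a $*$-algebra. The Hopf algebra $A\supset H$ is obtained by adjoining a group-like dilaton $K$, commuting with $H$, with
$$K^*=K^{-1},\qquad Kp^i=\lambda^{-1}p^iK,\qquad \Delta p^i=p^i\otimes1+Kl^i{}_j\otimes p^j. \tag{1}$$
Here $l^i{}_j\in H$ and $\lambda>0$, $\lambda\ne1$. Note that $\Delta(A')\subset A\otimes A'$.

We assume given a *mass element*: a nonzero $c=c^*\in B_d$, $d\geq1$, which is central in $B$ and $H$-invariant. It is then central in $A'$. By its invariance, the bosonised coproduct has the form
$$\Delta c=c\otimes1+\sum_{0<j<d}\delta_j(c)+K^d\otimes c,\qquad \delta_j(c)\in K^jB_{d-j}H\otimes B_j. \tag{2}$$
A module is *massive* if $c$ acts bijectively, and has *zero momentum* if every $p^i$ acts as zero. The *standard examples* are the $q$-Euclidean algebras in dimension $N\ge3$ and the four-dimensional $q$-Minkowski Poincaré algebra, with $c=p\cdot p$.

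In Sections 3–5 we put $q=e^h$ with $h^*=h$. Algebras and modules are then topologically free over $\mathbb C[[h]]$, and tensor products are completed. A subscript $0$ denotes reduction modulo $h$, which we omit on $p$ and $c$. Positivity is required modulo $h$.

In this setting $H$ is a real-quasitriangular deformation of $U(\mathfrak l)$ with $\mathfrak l$ semisimple, and $B$ is a graded deformation of a symmetric algebra $S(\mathfrak n)$. We have $K=\lambda^\xi$, where $\xi$ is primitive, $[\xi,p]=-p$ and $\xi^*=-\xi$. The last sign is forced by the preceding relation; it agrees with [3] and corrects the sign in the preprint [1]. Thus $A'$ and $A$ deform
$$U'=U(\mathfrak n\rtimes\mathfrak l),\qquad U=U(\mathfrak n\rtimes(\mathfrak l\oplus\mathbb C\xi)).$$
*Degree* refers to the eigenvalues of $-\mathrm{ad}\,\xi$, and is preserved by $*$.

From [1, Sections 2 and 3] we use
$$\bar\Delta=\mathcal R^{-1}(\tau\circ\Delta)\mathcal R,\qquad \mathcal R^*=\mathcal R_{21}, \tag{3}$$
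$$\Delta p=p\otimes1+\mathcal R^{(2)}\otimes\mathcal R^{(1)}\triangleright p,\qquad \bar\Delta p=p\otimes1+\mathcal R^{-(1)}\otimes\mathcal R^{-(2)}\triangleright p, \tag{4}$$
and that $\Delta=\bar\Delta$ on $H$ and on $\xi$. Write $\mathcal R=1+hr+\cdots$ and $t=r+r_{21}$. The coproduct rules for $\mathcal R$ put $t$ in $(\mathfrak l\oplus\mathbb C\xi)^{\otimes2}$, and (4) gives
$$\bar\Delta p-\Delta p\equiv-h\,[t,1\otimes p]\pmod{h^2}. \tag{5}$$

We make two assumptions on the classical limit.

**(a)** For a basis $p_\mu$ of $\mathfrak n$, there are $Y^\nu\in U$ with $[p_\mu,Y^\nu]=\delta^\nu_\mu\,c$.

**(b)** The $\mathfrak l$-module $\mathfrak n$ is irreducible, and $t$ acts nontrivially on $\mathfrak n\otimes\mathfrak n$.

Both hold in the standard examples. For (a), normalise $[M_{\mu\nu},p_\rho]=\eta_{\nu\rho}p_\mu-\eta_{\mu\rho}p_\nu$ and take $Y_\nu=p_\nu\xi-p^\mu M_{\mu\nu}$. For (b), the square of the braiding on $B_1\otimes B_1$ is the action of $\mathcal R_{21}\mathcal R=1+ht+\cdots$. The braiding has eigenvalue $q^{2}$ or $q^{-2}$, depending on conventions, on traceless symmetric tensors.

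## 2 Tensor Products at Fixed $q$

In this section we work over $\mathbb C$ with algebraic tensor products. Put $c_1=c\otimes1$ and $\kappa=\lambda^d$. Consider the graded algebra and its completion
$$\mathcal T=\bigoplus_{k\ge0}\mathcal T_k,\qquad \hat{\mathcal T}=\prod_{k\geq0}\mathcal T_k,\qquad \mathcal T_k=K^kA'[c^{-1}]\otimes A'.$$
Since $c$ is central in $A'$ and $cK=\kappa Kc$, we have
$$c_1T=\kappa^kTc_1,\qquad T\in\mathcal T_k. \tag{6}$$
By (1), $\Delta$ maps $A'$ into $\mathcal T$. We write $\delta_k$ for its components, consistently with (2). The lowest one is given by $\delta_0(b)=b\otimes1$ for $b\in B$ and $\delta_0(x)=\Delta x$ for $x\in H$. It is a $*$-homomorphism, because $H$ is a Hopf $*$-algebra.

**Lemma 2.1.** *Define $F=\sum_{k\geq 0}F_k\in\hat{\mathcal T}$ by*
$$F_0=1,\qquad F_k=\frac1{\kappa^k-1}\sum_{j=1}^{\min(k,d)}F_{k-j}\,\delta_j(c)\,c_1^{-1}.$$
*Then $F\Delta(a)=\delta_0(a)F$ for all $a\in A'$.*

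**Proof.** By (6), the recursion is the $\mathcal T_k$-component of the equation $c_1F=F\Delta(c)$. Since $F_0=1$, the element $F$ is invertible. For $a\in A'$, centrality of $c$ shows that $F\Delta(a)F^{-1}$ commutes with $F\Delta(c)F^{-1}=c_1$. By (6), an element of $\hat{\mathcal T}$ commuting with $c_1$ lies in $\mathcal T_0$. Hence $F\Delta(a)F^{-1}$ equals its $\mathcal T_0$-component, which is $\delta_0(a)$. ∎

We call an $A$-module *induced* if $V=\bigoplus_{n\in\mathbb Z}K^nV^0$ for some $A'$-submodule $V^0$. This is the usual form of a massive representation, with $V^0$ one mass shell. Every unitary $A'$-module $V^0$ induces a unitary $A$-module: one declares the summands orthogonal and $K$ unitary. Invariance then follows from (1), since $\lambda$ is real.

**Theorem 2.2.** *Let $V$ and $W$ be unitary $A$-modules of countable dimension, with $V$ massive and induced.*

*(i) $V\otimes W$ has a positive-definite inner product invariant under $\Delta(A')$.*

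*(ii) If $W$ is also induced, then $V\otimes W$ is an induced unitary $A$-module.*

**Proof.** (i) We use only that $W$ is a unitary $A'$-module. Put $M_n=K^nV^0\otimes W$. With the product inner product and the action $\delta_0$, each $M_n$ is a unitary $A'$-module. Also $\mathcal T_k$ maps $M_n$ to $M_{n+k}$.

For $x=\sum_n x_n\in\bigoplus_n M_n=V\otimes W$, define the finite sums
$$\pi_nx=\sum_{k\ge0}F_kx_{n-k}\in M_n.$$
Lemma 2.1 gives $\pi_n\Delta(a)=\delta_0(a)\pi_n$ for $a\in A'$. If $x\neq0$ and $n$ is least with $x_n\ne0$, then $\pi_nx=x_n$. So the maps $\pi_n$ separate points.

Choose a basis $e_0,e_1,\dots$ of $V\otimes W$ and put
$$w_n=\frac{2^{-|n|}}{1+\max_{i\le|n|}\|\pi_ne_i\|^2},\qquad (x,y)=\sum_{n\in\mathbb Z}w_n\langle\pi_nx,\pi_ny\rangle. \tag{7}$$
The series for $(e_i,e_i)$ converges for every $i$. By the Cauchy–Schwarz inequality, the series for $(x,y)$ converges absolutely for all $x,y$. The form is positive definite because the $\pi_n$ separate points. It is invariant because each term is.

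(ii) Let $W=\bigoplus_n K^nW^0$. Since $\Delta(A')\subset A\otimes A'$, the space $V\otimes W^0$ is an $A'$-submodule. It is unitary by the proof of (i). Moreover
$$V\otimes W=\bigoplus_n(K\otimes K)^n(V\otimes W^0).$$
So $V\otimes W$ is induced from a unitary $A'$-module, and is unitary. ∎

**Corollary 2.3.** *In the standard examples, let $V_1,\dots,V_n$ be unitary modules, each generated by an eigenvector of $c$ with nonzero eigenvalue. Then $V_1\otimes\cdots\otimes V_n$ is unitary.*

**Proof.** Let $v$ be the generator of $V_i$, with eigenvalue $m\neq0$, and put $V^0=A'v$. Then $c$ acts on $K^kV^0$ by the scalar $m\kappa^k$, and these scalars are distinct and nonzero. So $V_i$ is massive and induced, and it has countable dimension because $A$ does. Now apply Theorem 2.2(ii) repeatedly, starting from the right. ∎

Some hypothesis on $V$ is necessary. Let $V$ be one-dimensional, with zero momentum, trivial action of $H$ and $K=z$, where $|z|=1$. Then $\Delta c$ acts on $V\otimes W$ as $z^dc$. For generic $z$ this has non-real eigenvalues whenever $c$ has a nonzero eigenvalue on $W$.

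The next theorem shows that this phenomenon is present asymptotically in every representation with nonzero momentum. Recall that $m$ is an *approximate eigenvalue* of an operator $T$ if $\|(T-m)x\|$ can be made arbitrarily small with $\|x\|=1$.

**Theorem 2.4.** *Let $V,W$ be unitary $A$-modules. Suppose that $V$ does not have zero momentum and that $c$ has an approximate eigenvalue $m\ne0$ on $W$. Then, for the product norm, every $\mu\in\mathbb C$ with $|\mu|=|m|$ is an approximate eigenvalue of $\Delta c$. Hence no invariant inner product on $V\otimes W$ is equivalent to the product one.*

**Proof.** Choose $b\in B_1$ and $v_1\in V$ with $u=bv_1\ne0$. For all $n\in\mathbb Z$,
$$\langle u,K^nu\rangle=\lambda^{-n}\langle b^*bv_1,K^nv_1\rangle.$$
The modulus of the left side is even in $n$, so it is $O(e^{-|n\log\lambda|})$. The spectral measure of the unitary $K$ at $u$ therefore has a nonzero real-analytic density on the circle. Thus the spectrum of $K$ is the whole circle.

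Choose $z$ on the circle with $z^dm=\mu$, and let $\varepsilon>0$. Choose a unit vector $w\in W$ with $\|(c-m)w\|<\varepsilon$. Then choose a unit vector $v\in V$ with $\|(K^d-z^d)v\|\,\|cw\|<\varepsilon$. The unit vectors $x_n=K^nv\otimes w$ satisfy
$$\|(K^d\otimes c-\mu)x_n\|<2\varepsilon\qquad\text{for all }n.$$
The remaining terms of (2) are sums of tensors $a\otimes b'$ with $a\in K^jB_kH$ and $k>0$. For these, $\|aK^nv\|=\lambda^{nk}\|av\|$, which tends to $0$ as $\lambda^n\to0$. Hence $\|(\Delta c-\mu)x_n\|<3\varepsilon$ for suitable $n$.

For an invariant inner product $\Delta c$ is symmetric, so its approximate eigenvalues are real. Equivalent norms have the same approximate eigenvalues, and the last assertion follows. ∎

## 3 Twisting to a $*$-Coproduct

The inner product (7) depends on a choice of weights. As in [6], it takes its mass spectrum from the first factor, and we make no claim about its limit as $q\to1$. We now pass to $\mathbb C[[h]]$ and construct inner products with the correct limit.

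Call an algebra homomorphism $\iota:U\to E$ *admissible* if the following hold.

- Acting on $E$ by commutators, $\mathfrak n$ is locally nilpotent, $\mathfrak l$ is locally finite and $\xi$ is diagonalisable.
- There are *position operators* $X^\nu\in E$ with $[\iota p_\mu,X^\nu]=\delta_\mu^\nu$.

**Lemma 3.1.** *If $\iota$ is admissible, the Hochschild cohomology of $U'$ with coefficients in $E$ vanishes in dimensions $1$ and $2$. A degree-preserving cocycle is the coboundary of a degree-preserving cochain.*

**Proof.** The Hochschild cohomology is the Lie algebra cohomology $H^*(\mathfrak n\rtimes\mathfrak l,E)$ for the commutator action. Let $\partial_\mu=\mathrm{ad}\,\iota p_\mu$, and define the finite sum
$$I_\mu e=\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}(X^\mu)^{k+1}\partial_\mu^ke.$$
The sum for $\partial_\mu I_\mu e$ telescopes to $e$, and $I_\mu$ commutes with $\partial_\nu$ for $\nu\ne\mu$. So $\partial_\mu$ is surjective on $\bigcap_{\nu<\mu}\ker\partial_\nu$. It follows that the Koszul complex of the $\partial_\mu$ is exact in positive dimensions, that is, $H^k(\mathfrak n,E)=0$ for $k>0$.

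The Hochschild–Serre spectral sequence [13] gives $H^k(\mathfrak n\rtimes\mathfrak l,E)=H^k(\mathfrak l,E^{\mathfrak n})$. This vanishes for $k=1,2$ by the Whitehead lemmas, since $E^{\mathfrak n}$ is a direct sum of finite-dimensional modules. Finally, taking the degree-preserving component of a cochain commutes with the coboundary. ∎

**Lemma 3.2.** *Let $\alpha,\beta:A\to\mathcal E$ be homomorphisms with the same admissible reduction $\iota:U\to\mathcal E_0$, and with $\alpha(\xi)=\beta(\xi)$. Suppose that $\mathrm{ad}\,\alpha(\xi)$ is diagonalisable on each $\mathcal E/h^k\mathcal E$. Then $\beta=G\alpha G^{-1}$ for some $G\in1+h\mathcal E$.*

**Proof.** Suppose that $\alpha\equiv\beta$ modulo $h^k$. The reduction of $(\beta-\alpha)/h^k$ is a derivation $D:U\to\mathcal E_0$ with $D\xi=0$, so it preserves degree. By Lemma 3.1, $D=[e,\iota(\cdot)]$ on $U'$ for some $e$ of degree zero. This also holds on $\xi$, and hence on $U$.

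Lift $e$ to an element $\tilde e\in\mathcal E$ commuting with $\alpha(\xi)$. Conjugating $\alpha$ by $1+h^k\tilde e$ leaves $\alpha(\xi)$ unchanged and makes $\alpha\equiv\beta$ modulo $h^{k+1}$. The product of these conjugating elements converges to $G$. ∎

The three classical two-particle masses are
$$c_1=c\otimes1,\qquad c_2=1\otimes c,\qquad c_{12}=\Delta_0c.$$
Let $s\in U\otimes U$ be a nonzero element which is a real homogeneous polynomial of positive degree in them. Choose a self-adjoint homogeneous lift $\hat s\in A\otimes A$.

Since $\mathrm{ad}\,s$ is locally nilpotent on the domain $U\otimes U$, the operator $\mathrm{ad}\,\hat s$ is locally nilpotent on $(A\otimes A)/h^k$. The powers of $\hat s$ therefore form an Ore set of regular elements there. Hence
$$\mathcal E_s=\varprojlim_k\,\big((A\otimes A)/h^k\big)[\hat s^{-1}]$$
is a topologically free $*$-algebra with reduction $(U\otimes U)[s^{-1}]$. It acts on every unitary $A\otimes A$-module $M$ for which $s$ is bijective on $M_0$, and this action preserves $*$.

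**Theorem 3.3.** *For every such $s$ there is $\Omega\in1+h\mathcal E_s$ with*
$$\Omega^*=\Omega,\qquad \Omega\,\Delta(a)=\bar\Delta(a)\,\Omega\quad\text{for all }a\in A. \tag{8}$$
*Consequently $a\mapsto\Omega^{1/2}\Delta(a)\Omega^{-1/2}$ is a $*$-homomorphism.*

**Proof.** Write $s=f_1c_1+f_2c_2+f_{12}c_{12}$, with coefficients in $S(\mathfrak n)\otimes S(\mathfrak n)$. By (a), the elements
$$X^\nu=s^{-1}\big(f_1(Y^\nu\otimes1)+f_2(1\otimes Y^\nu)+f_{12}\,\Delta_0Y^\nu\big)$$
are position operators for $\Delta_0:U\to(U\otimes U)[s^{-1}]$. The other conditions for admissibility hold on $U\otimes U$. They pass to the localisation because $s$ is homogeneous and commutes with $\Delta_0(\mathfrak n\rtimes\mathfrak l)$.

The homomorphisms $\Delta$ and $\bar\Delta$ agree modulo $h$ and on $\xi$. Lemma 3.2 gives $G\in1+h\mathcal E_s$ with $G\Delta(a)=\bar\Delta(a)G$. Replacing $a$ by $a^*$ and applying $*$ gives $\bar\Delta(a)G^*=G^*\Delta(a)$. So $\Omega=(G+G^*)/2$ satisfies (8). Defining the square root by the binomial series, we have
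$$\big(\Omega^{1/2}\Delta(a)\Omega^{-1/2}\big)^*=\Omega^{-1/2}\bar\Delta(a^*)\Omega^{1/2}=\Omega^{1/2}\Delta(a^*)\Omega^{-1/2}.\qquad∎$$

A *metric* on a unitary $A\otimes A$-module $M$ is an operator $\Omega\equiv1\pmod h$ satisfying (8). The form $\langle x,\Omega y\rangle$ then makes $M$ a unitary $A$-module through $\Delta$, and it reduces to the given inner product at $h=0$.

**Corollary 3.4.** *Let $V,W$ be unitary $A$-modules.*

*(i) If one of them is massive or has zero momentum, then $V\otimes W$ has a metric.*

*(ii) Any two metrics on a unitary $A\otimes A$-module give unitarily equivalent $A$-modules.*

*(iii) For any metric $\Omega$ on $V\otimes W$, the map $\sigma=\tau\mathcal R\Omega$ is an isomorphism of $A$-modules $V\otimes W\to W\otimes V$.*

**Proof.** (i) In the massive case take $s=c_1$ or $s=c_2$. If $W$ has zero momentum, then $\Delta$ and $\bar\Delta$ act in the same way by (4), so $\Omega=1$ is a metric. If $V$ has zero momentum, then $\tau\circ\Delta$ and $\tau\circ\bar\Delta$ act in the same way. Using (3) twice gives $\bar\Delta=(\mathcal R_{21}\mathcal R)^{-1}\Delta\,\mathcal R_{21}\mathcal R$ on $V\otimes W$. So the self-adjoint element $(\mathcal R_{21}\mathcal R)^{-1}$ is a metric.

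(ii) For metrics $\Omega,\Omega'$, the operator $u=\Omega^{-1}\Omega'$ commutes with $\Delta(A)$, and $u^*=\Omega u\Omega^{-1}$. Hence $(u^{1/2})^*\Omega u^{1/2}=\Omega'$, and $u^{1/2}$ is the required equivalence.

(iii) By (8) and (3), $\mathcal R\Omega\Delta(a)=\tau(\Delta a)\,\mathcal R\Omega$. ∎

Theorem 3.3 also covers two massless particles, after a change of domain. Suppose that they are realised on compactly supported smooth sections of vector bundles, with $A$ acting by series of differential operators and the classical momenta acting by multiplication. On the product, the sections supported away from collinear momenta form an $A\otimes A$-module. There $c_{12}=2\,p_1\cdot p_2$ is invertible, so we may take $s=c_{12}$.

The same lemmas show that massive unitary modules are plentiful, and identify their tensor products.

**Proposition 3.5.** *There is a $*$-homomorphism $\varphi:A\to U[c^{-1}][[h]]$ which is the inclusion modulo $h$ and fixes $\xi$. Thus every massive unitary $U$-module $V_0$ has a massive unitary quantisation $V_0[[h]]$.*

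*Let $M_0$ be a unitary $U\otimes U$-module on which $c_1,c_2,c_{12}$ are bijective. Then $M_0[[h]]$, with the action $(\varphi\otimes\varphi)\Delta$ and any metric, is unitarily equivalent to the quantisation of the classical $U$-module $M_0$.*

**Proof.** The inclusion $U\to U[c^{-1}]$ is admissible, with $X^\nu=c^{-1}Y^\nu$. Choose a degree-preserving linear identification $\varphi:A'\to U'[[h]]$ lifting the identity. After averaging it with $*\varphi*$, we may assume that it commutes with $*$.

Suppose that $\varphi:A'\to U[c^{-1}][[h]]$ is multiplicative modulo $h^k$. The reduction of $(\varphi(ab)-\varphi(a)\varphi(b))/h^k$ is a degree-preserving Hochschild $2$-cocycle $\zeta$, with $\zeta(a,b)^*=\zeta(b^*,a^*)$. By Lemma 3.1,
$$\zeta(a,b)=a\eta(b)-\eta(ab)+\eta(a)b$$
for some degree-preserving $\eta$. We may replace $\eta$ by its average with $*\eta*$. Then $\varphi+h^k\eta$ commutes with $*$ and is multiplicative modulo $h^{k+1}$. The limit is a degree-preserving $*$-homomorphism, which extends to $A$ by $\xi\mapsto\xi$.

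Now apply Lemma 3.2 to $(\varphi\otimes\varphi)\Delta$ and $\Delta_0\varphi$, with values in $(U\otimes U)[s^{-1}][[h]]$ for $s=c_1c_2c_{12}$. Let $G$ conjugate the first to the second. Since $\Delta_0\varphi$ is a $*$-homomorphism, $G^*G$ is a metric, and for this metric $G$ is a unitary equivalence. Corollary 3.4(ii) gives the result for any other metric. ∎

In particular, for two massive particles of positive energy, realised on smooth sections compactly supported in the product of the open forward cones, the Clebsch–Gordan decomposition is the classical one.

## 4 The Obstruction to Associativity

A triple tensor product can be given an inner product using either bracketing. The argument of Corollary 3.4(ii) shows that the two results are unitarily equivalent. A unitary monoidal category requires more. The two inner products must coincide, and adjoints of intertwiners must be compatible with the tensor product:
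$$(f\otimes1)^\dagger=f^\dagger\otimes1,\qquad(1\otimes f)^\dagger=1\otimes f^\dagger. \tag{9}$$

Let $V$ be massive and let $\Omega$ be a metric on $V\otimes V$. We need only two intertwiners of $V\otimes V$, the exchange and a mass ratio:
$$\sigma=\tau\mathcal R\Omega,\qquad g=\Delta(c)\,(1\otimes c^{-1}).$$
To see that $g$ is an intertwiner, note that both factors commute with $\Delta(A')\subset A\otimes A'$, and that their degrees cancel.

**Theorem 4.1.** *Let $V\ne0$ be a massive unitary $A$-module, and let $\Omega$ be any metric on $V\otimes V$. There is no self-adjoint operator $\Theta\equiv1\pmod h$ on $V^{\otimes3}$ such that (9) holds for both $f=\sigma$ and $f=g$, with adjoints taken for $\Omega$ and $\Theta$.*

*Hence metrics do not make any full monoidal subcategory containing $V$ into a unitary monoidal category.*

**Proof.** Suppose that $\Theta$ exists. Write $\Omega\equiv1+h\omega$ and $\Theta\equiv1+h\vartheta$ modulo $h^2$, where $\omega$ and $\vartheta$ are operators on $V_0^{\otimes2}$ and $V_0^{\otimes3}$. Put $\beta=\omega-\omega_{21}$.

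*Step 1: a consequence of (9).* Since $f^\dagger=\Omega^{-1}f^*\Omega$, the first equation in (9) says that $\Omega_{12}^{-1}\Theta$ commutes with $f_{12}$. Thus $\omega'=\vartheta-\omega_{12}$ commutes with $\sigma_0=\tau$ and with $g_0$ on legs $1,2$. Likewise $\omega''=\vartheta-\omega_{23}$ commutes with them on legs $2,3$.

Permuting legs, we have
$$\omega_{ij}+\omega'_{ijk}=\omega_{jk}+\omega''_{ijk},\qquad\omega'_{ijk}=\omega'_{jik},\qquad\omega''_{ijk}=\omega''_{ikj}.$$
Add the first identity for $ijk=123$ and for $ijk=312$, and subtract it for $ijk=132$. This gives
$$\beta_{13}+\beta_{23}=\omega'_{123}-\omega''_{312}.$$
Both terms on the right commute with $(g_0)_{12}$. So does $t_{13}+t_{23}=(\Delta_0\otimes\mathrm{id})t$, because $g_0$ is an intertwiner. Hence $\theta=\beta-t$ satisfies
$$[\theta_{13}+\theta_{23},(g_0)_{12}]=0. \tag{10}$$

*Step 2: separating the legs.* The algebra $S(\mathfrak n)$ acts faithfully on $V_0$. Indeed, commutators with the position operators $c^{-1}Y^\nu$ show that its annihilator is closed under differentiation, and the annihilator does not contain $1$.

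Let $\mathcal D\subset S(\mathfrak n)$ be the span of $c$ and its derivatives of all orders. It meets $\mathfrak n$ in a nonzero $\mathfrak l$-submodule, so $\mathfrak n\subset\mathcal D$ by (b). By Taylor's formula,
$$g_0=\sum_ia_i\otimes b_i,$$
where the $a_i$ form a basis of $\mathcal D$ and the $b_i\in\mathcal Dc^{-1}$ are linearly independent. Equation (10) reads
$$\sum_i[\theta_{13},(a_i)_1]\,(b_i)_2=-\sum_i(a_i)_1\,[\theta_{23},(b_i)_2].$$
Choose functionals $\ell_j$ on $\mathrm{End}\,V_0$, each a finite sum of matrix elements, with $\ell_j(b_i)=\delta_{ij}$. Applying $\ell_j$ to leg $2$ gives $[\theta,a_j\otimes1]\in\mathcal D\otimes\mathrm{End}\,V_0$. In particular,
$$Z_p:=[\beta-t,p\otimes1]\in\mathcal D\otimes\mathrm{End}\,V_0\qquad\text{for }p\in\mathfrak n. \tag{11}$$

*Step 3: using invariance.* By (8) and (5),
$$[\omega,\Delta_0p]=-[t,1\otimes p]. \tag{12}$$
Subtracting the flip of this equation gives $[\beta-t,p\otimes1]=-[\beta+t,1\otimes p]$. Since $\beta$ is skew and $t$ is symmetric, this says that $Z_p$ equals its own flip. By (11), $Z_p$ therefore lies in $\mathrm{End}\,V_0\otimes\mathcal D$. So it commutes with $1\otimes p'$ for every $p'\in\mathfrak n$.

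This statement, and its flip with $p$ and $p'$ interchanged, read
$$[[\beta-t,p\otimes1],1\otimes p']=0,\qquad[[\beta+t,1\otimes p'],p\otimes1]=0.$$
The operators $p\otimes1$ and $1\otimes p'$ commute, so subtracting gives
$$[[t,p\otimes1],1\otimes p']=0\qquad\text{on }V_0\otimes V_0.$$
The left side is the element $t\triangleright(p\otimes p')$ of $\mathfrak n\otimes\mathfrak n$, and this space acts faithfully. Thus $t$ acts as zero on $\mathfrak n\otimes\mathfrak n$, contradicting (b). ∎

Some condition such as (b) is needed. If $\mathcal R_{21}\mathcal R=1$, then $\Delta=\bar\Delta$ by (4), and the product inner products are invariant and associative. The condition also shows that the denominator in Theorem 3.3 cannot be removed.

**Proposition 4.2.** *No $\Omega\in1+hA\otimes A$ satisfies $\Omega\Delta=\bar\Delta\Omega$.*

**Proof.** Its first-order term $\omega\in U\otimes U$ would satisfy (12). So would the degree-zero component of $\omega$, so we may assume that $\omega\in U(\mathfrak l\oplus\mathbb C\xi)^{\otimes2}$. Separating (12) by the degree in each factor gives $[\omega,p\otimes1]=0$ and $[\omega+t,1\otimes p']=0$. Hence $[[t,1\otimes p'],p\otimes1]=0$, contradicting (b). ∎

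## 5 Conformal Representations and Concluding Remarks

Theorem 4.1 leaves open the possibility of restoring associativity by allowing fewer intertwiners. The conformal algebra does this. Majid showed that $A$ lies in a $q$-conformal algebra which is a quasi-$*$ Hopf algebra with the same $\mathcal R$. This larger algebra is also quasitriangular, and its two coproducts are conjugate by a braided exponential [3, Propositions 2.2 and 3.1]. We add that the conjugating element can be chosen to be a self-adjoint cocycle.

**Proposition 5.1.** *Let $C$ be a quasi-$*$ Hopf algebra over $\mathbb C[[h]]$ with $\mathcal R\equiv1\pmod h$, which also has a quasitriangular structure $\mathcal R_C\equiv1\pmod h$. Then there is $\Omega\in1+hC\otimes C$ satisfying (8) on $C$ and*
$$\Omega_{12}(\Delta\otimes\mathrm{id})\Omega=\Omega_{23}(\mathrm{id}\otimes\Delta)\Omega. \tag{13}$$
*Hence unitary $C$-modules form a unitary monoidal category.*

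**Proof.** The element $\mathcal R_C$ is a $2$-cocycle twisting $\Delta$ to $\tau\circ\Delta$. The element $\mathcal R^{-1}$ is a $2$-cocycle twisting $\tau\circ\Delta$ to $\bar\Delta$ [1, Lemma 4.1]. So $G=\mathcal R^{-1}\mathcal R_C$ satisfies (13) and $G\Delta=\bar\Delta G$. Applying $*$ to these two equations shows that $G^*$ satisfies them too.

Therefore $u=G^{-1}G^*$ commutes with $\Delta(C)$ and satisfies (13). The two factors on each side of (13) for $u$ commute, so $u^{1/2}$ satisfies it as well. Hence $\Omega=Gu^{1/2}$ satisfies (13) and $\Omega\Delta=\bar\Delta\Omega$. From $u^*=Gu^{-1}G^{-1}$ we get $\Omega^*=Gu^{-1/2}G^{-1}G^*=\Omega$.

Equation (13) says that the two bracketings give the same inner product. Equation (9) holds because $\Omega$ commutes with tensor products of intertwiners. ∎

There is no conflict with Theorem 4.1. The exchange $\sigma$ built from this $\Omega$ is a conformal intertwiner, so the theorem shows that the mass ratio $g$ is not.

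Several questions remain open at fixed $q$. Theorem 2.2 needs the first factor to be massive, and it includes the dilaton only when the second factor is induced. We have not treated two massless particles at fixed $q$. Theorem 4.1 is proved only over formal power series. Finally, we do not know whether there are invariant inner products at fixed $q$ having the series of Theorem 3.3 as their asymptotic expansion. By Theorem 2.4, they could not be equivalent to the product inner product.
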